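\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\def\W{\mathcal W}
\def\M{\mathcal M}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cD{\mathcal D}
\def\cZ{\mathcal Z}
\def\cE{\mathcal E}
\def\cN{\mathcal N}

\begin{document}

\title{\bf On the classical modes of quantum fields on a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moschella and Schaeffer extended canonical quantization by writing a two-point function as a quadratic expression in a set of modes plus a classical, non-square-integrable term $S$. They asked whether the scheme is exhaustive, and they needed $S$ in one example, the open de Sitter universe. We prove that every two-point function has a canonical expansion of this kind, with both parts positive, in every complete set of modes. The largest $S$ that can be required is the covariance of the centre of the field algebra. We then locate this centre for all quasi-free Hadamard states on spacetimes with a compact spacelike conformal boundary, without symmetry assumptions: it is generated by the asymptotic field smeared on the edge of the region considered. In any such asymptotically de Sitter spacetime of dimension $d+1\geq3$, the algebra of a future light cone that misses an open part of infinity is a factor if and only if $m^2\geq(d^2-1)/4$. A similar threshold holds at a big bang. In open de Sitter space the centre consists exactly of the supercurvature modes.
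\end{abstract}

\section{Introduction}

A quantum system with finitely many canonical pairs has no classical observables: a function of the positions and momenta that commutes with all of them is a constant. For a field this can fail. Once a representation is chosen, limits of smeared fields become available, and such a limit may commute with every field without being constant. The algebra then has a nontrivial centre, that is, it is not a factor. Observables of this kind have no conjugate momentum, so a quantization based on normalized modes can miss them.

Moschella and Schaeffer \cite{MS08,MS09} proposed to enlarge the usual mode construction for the Klein-Gordon field. Given a complete set of modes $\{u_i\}$, they consider the two-point functions
\begin{align}
\W(x,x')={}&\sum(\delta_{ij}+B_{ji})\,u_i(x)u_j^*(x')+\sum B_{ij}\,u_i^*(x)u_j(x')\nonumber\\
&+2\Re\sum C_{ij}\,u_i(x)u_j(x')+S(x,x'),\label{ms}
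\end{align}
with $B$ hermitian, $C$ symmetric, and $S$ a symmetric bisolution that is not square-integrable. Thermal states and the Minkowski vacuum in a Rindler wedge need only $B$. The Euclidean vacuum in four-dimensional open de Sitter space needs $B$ and $C$, and for $m^2<2$ it also needs $S$, which carries the supercurvature modes of \cite{STY,MS98}. Their treatment is heuristic and does not say which $B$, $C$, $S$ give a positive $\W$. It leaves open whether all representations built from a two-point function are reached, and it defers the study of $S$.

We address these points in two stages. Theorem \ref{t1} proves that the scheme is exhaustive, gives the positivity condition, and relates $S$ to the centre. Theorems \ref{t2} and \ref{t3}, our main results, determine when physical states have a centre. They concern regions that extend to a spacelike conformal boundary, such as de Sitter-like infinity or a big bang, and they hold for every mass and every Hadamard two-point function. For light fields the outcome is a dichotomy: an open region that contains its own future either generates the algebra of the whole spacetime or has a nontrivial centre.

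Several ingredients are known. The description of quasi-free states by real scalar products and the abstract criterion for a factor are in \cite{Araki,MV,KW}. The first stage combines them with Simon's decomposition of quadratic forms \cite{Simon} and Chmielowski's purification \cite{Chm,Verch}. The closest general result on centres is Verch's theorem \cite{Verch} that relatively compact regular diamonds give factors in Hadamard representations. It does not cover regions that reach infinity. Supercurvature modes have been computed by separation of variables in $O(1,d)$-symmetric backgrounds \cite{STY,MS98,GMST}, and their group-theoretical counterpart is the discrete part of the branching law in \cite{SV,MO}. Klein-Gordon asymptotics at de Sitter-like infinity were established by Vasy \cite{Vasy} and applied to Hadamard states in \cite{VW}. We have not found in the literature a determination of the centre for such regions, or a criterion for classical modes in the absence of symmetry.

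Section \ref{general} treats mode expansions. Section \ref{boundary} proves the estimate needed near the conformal boundary, and Section \ref{patches} uses it to find the centre. Light cones and open de Sitter space are discussed in Sections \ref{cones} and \ref{open}, and Section \ref{summary} concludes.

\section{The general two-point function}\label{general}

Consider the equation $(\Box+Y)\phi=0$, with $Y$ real and smooth, on a globally hyperbolic spacetime $\cO$. Let $E$ be the causal propagator. The space $V=\cD(\cO,\mathbb R)/\ker E$ carries the symplectic form $\sigma(f,g)=\int f\,Eg$, and the commutator is $i\sigma$. By a \emph{two-point function} we mean a distributional bisolution $\W=\mu+\frac i2\sigma$ of positive type, with $\mu$ real and symmetric. Positivity means that $\mu\geq0$ and
\begin{equation}
\sigma(f,g)^2\leq4\,\mu(f,f)\,\mu(g,g).\label{pos}
\end{equation}
Let $H_\W$ be the completion of $V$ for $\mu$. The form $\sigma$ extends to it, and we set
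\begin{equation}
Z=\{h\in H_\W:\ \sigma(h,\cdot)=0\},\qquad S_\W(f,g)=\mu(\Pi_Zf,\Pi_Zg),
\end{equation}
where $\Pi$ denotes $\mu$-orthogonal projection. By Araki's theorem \cite{Araki}, the von Neumann algebra of the field in the quasi-free representation defined by $\W$ has its centre generated by the operators $e^{i\phi(h)}$, $h\in Z$. It is a factor exactly when $Z=0$. No modes enter the definition of $S_\W$.

\subsection{Mode expansions}

A \emph{complete set of modes} is a sequence of complex distributional solutions $u_i$ such that $Kf=(u_i^*(f))_i$ maps $V$ onto a dense subset of $\ell^2$, with
\begin{equation}
2\Im\langle Kf,Kg\rangle=\sigma(f,g).\label{modes}
\end{equation}
Continuous families are included by passing to wave packets. A real solution $s$ is \emph{normalizable} if $|s(f)|\leq c\|Kf\|$, that is, if $s=\Re\sum c_iu_i$ with $(c_i)\in\ell^2$.

The symmetric part of (\ref{ms}) reads
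\begin{equation}
\mu(f,g)=q(Kf,Kg)+S(f,g),\label{exp}
\end{equation}
where
\[
q(z,z')=\Re\langle z,\Gamma z'\rangle,\qquad(\Gamma z)_i=z_i+2\sum_j(B_{ji}z_j+C_{ij}\bar z_j).
\]
Every bounded symmetric real-linear operator $\Gamma$ has this form. The Rindler example already needs an unbounded $B$, so we let $q$ be any closed nonnegative real form on $\ell^2$ with core $KV$. Such a form is an increasing limit of bounded ones. We write $q(z)=q(z,z)$. The condition $C=0$ means that $q$ and its domain are invariant under $z\mapsto iz$. We call $q$ \emph{admissible} if on its domain
\begin{equation}
(\Im\langle z,z'\rangle)^2\leq q(z)\,q(z').\label{adm}
\end{equation}

Some condition on $S$ is needed, since otherwise $B$ and $C$ could be absorbed into it. A classical contribution should be the covariance of a random solution. We therefore define an \emph{expansion} of $\W$ to be an identity (\ref{exp}) with $q$ as above and $S\geq0$.

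\begin{theorem}\label{t1}
Let $\W$ be any two-point function.
\begin{enumerate}
\item[(i)] In every complete set of modes, $\W$ has an expansion with a least $S$, denoted $S_{\min}$. Its form $q$ is admissible, so that $\W-S_{\min}$ is itself a two-point function. Moreover $S_{\min}=\sum_ks_k\otimes s_k$, where the $s_k$ are real solutions and no nontrivial square-summable combination of them is normalizable.
\item[(ii)] Conversely, any admissible $q$ and any real symmetric bisolution $S\geq0$ define a two-point function.
\item[(iii)] One has $S_{\min}\leq S_\W$. Equality holds if $q(z)\geq c\|z\|^2$ for some $c>0$, and in particular if $B$ and $C$ are bounded.
\item[(iv)] There is a complete set of modes in which $C=0$, $B\geq0$ and $S_{\min}=S_\W$.
\end{enumerate}
Consequently the following are equivalent: the algebra is a factor; $S_{\min}=0$ in every complete set of modes; $\W$ has an expansion with $C=0$ and $S=0$.
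\end{theorem}

\begin{proof}
(i) Let $\mathcal G$ be the closure of $\{(Kf,f):f\in V\}$ in $\ell^2\oplus H_\W$, and let $N=\{h:(0,h)\in\mathcal G\}$. The orthogonal complement of $0\oplus N$ in $\mathcal G$ is the graph of a closed real-linear operator $X$ from $\ell^2$ to $N^\perp$. It has core $KV$ and dense range, and $XKf=(1-\Pi_N)f$. Hence
\begin{equation}
q(z)=\mu(Xz,Xz),\qquad S_{\min}(f,g)=\mu(\Pi_Nf,\Pi_Ng)\label{smin}
\end{equation}
define an expansion. Let $(q',S')$ be another one, and choose $f_n\in V$ with $(Kf_n,f_n)\to(Kf,XKf)$. Closed forms are lower semicontinuous, so
\[
q'(Kf)\leq\liminf q'(Kf_n)\leq\lim\mu(f_n,f_n)=q(Kf).
\]
Thus $S'\geq S_{\min}$. Up to here this is Simon's decomposition.

By continuity, (\ref{modes}) extends to
\begin{equation}
2\Im\langle z,z'\rangle=\sigma(h,h'),\qquad(z,h),(z',h')\in\mathcal G.\label{graph}
\end{equation}
Taking $h=Xz$, $h'=Xz'$ and using (\ref{pos}) gives (\ref{adm}). Now put $s_k=\mu(e_k,\cdot)$ for an orthonormal basis $(e_k)$ of $N$. A square-summable combination has the form $\mu(e,\cdot)$ with $e\in N$. There are $f_n\to e$ with $Kf_n\to0$, so normalizability forces $\mu(e,e)=0$.

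(ii) The map $f\mapsto q(Kf)^{1/2}$ is a lower semicontinuous seminorm on the barrelled space $\cD$, hence continuous. Inequality (\ref{pos}) follows from (\ref{modes}), (\ref{adm}) and $S\geq0$.

(iii) Setting $z=0$ and $h'\in V$ in (\ref{graph}) gives $N\subset Z$. If $q(z)\geq c\|z\|^2$, then $K$ extends continuously to $H_\W$. For $h\in Z$, (\ref{modes}) and the density of $KV$ give $Kh=0$, so $h\in N$. If $q$ is bounded above, it is bounded below, because (\ref{adm}) gives $\|z\|^4\leq q(z)q(iz)$.

(iv) Write $\sigma(h,h')=2\mu(h,Dh')$. Then $D^*=-D$, $\|D\|\leq1$ and $\ker D=Z$. On $Z^\perp$ we have $D=-J|D|$, where $J$ is an orthogonal complex structure commuting with $|D|$. With $J$ as multiplication by $i$, the expression
\[
\langle h,h'\rangle=\mu(h,|D|h')+i\mu(h,Dh')
\]
is a complex scalar product on $Z^\perp$. Identify its completion with $\ell^2$. Then $Kf=(1-\Pi_Z)f$ defines a complete set of modes, and $N=Z$. The form $q$ is $\mu$ with domain $Z^\perp$. It is $J$-invariant and satisfies $q(z)\geq\|z\|^2$, so $C=0$ and $B\geq0$.

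For the last assertion it remains to consider an expansion with $C=S=0$. Here (\ref{adm}) gives $\|z\|^4\leq q(z)^2$, and (iii) gives $S_\W=0$.
\end{proof}

The inequality in (iii) can be strict for strongly squeezed modes.\footnote{On finite sequences of canonical pairs take $\mu=\frac12\sum(x_n^2+y_n^2)+(\sum x_n)^2$. Then $S_\W=(\sum x_n)^2$, while $N=0$ for $K(x,y)=(nx_n+iy_n/n)_n/\sqrt2$.} The invariant object is $S_\W$, the maximum of $S_{\min}$ over all sets of modes. We now find when it is nonzero.

\section{Fields near a spacelike boundary}\label{boundary}

Let $\M$ be globally hyperbolic, with a compact connected Cauchy surface $\Sigma$ of dimension $d\geq2$. We assume that the future of some Cauchy surface is $(0,\tau_0]\times\Sigma$, with $\tau$ decreasing towards the future, and that there
\begin{equation}
ds^2=\tau^{-2\gamma}(d\tau^2-h_\tau),\qquad Y=\tau^{2\gamma-2}(m^2+\tau v).\label{metric}
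\end{equation}
Here $\gamma$ and $m^2$ are real constants. The Riemannian metrics $h_\tau$ and the function $v$ are smooth up to $\tau=0$ and otherwise arbitrary. The case $\gamma=1$ is a field of mass $m$ on an asymptotically de Sitter spacetime of unit Hubble constant. Put
\begin{equation}
\kappa=\tfrac12\bigl(1+\gamma(d-1)\bigr),\qquad\nu^2=\kappa^2-m^2,\qquad a=\Re\nu,\qquad\alpha=\nu+\tfrac12 .
\end{equation}
In this section $\nu$ is either square root, provided that $a>-\frac12$.

We write $H^s=H^s(\Sigma)$. Let $\cH$ be the space of complex solutions on $\M$ with Cauchy data in $H^{1/2}\oplus H^{-1/2}$. Different Cauchy surfaces give equivalent norms. The conserved bilinear form
\begin{equation}
\sigma(\psi,\tilde\psi)=\tau^{1-2\kappa}\int_\Sigma(\psi\tilde\psi'-\psi'\tilde\psi)\,d{\rm vol}_{h_\tau},\qquad{}'=\partial_\tau,\label{flux}
\end{equation}
identifies $\cH$ with its dual. Up to an overall sign, which plays no role, $\sigma(Ef,\psi)=\int f\psi$.

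After a conformal rescaling, the spacetime extends a little beyond $\tau=0$ and remains globally hyperbolic. We identify $\Sigma$ with $\{\tau=0\}$, and call $J^+(x)\cap\Sigma$ the \emph{shadow} of $x\in\M$. The shadow of $(\tau,y)$ lies within a distance $c\tau$ of $y$.

\subsection{Regular solutions}

With $k=\partial_\tau\log\sqrt{\det h_\tau}$, the field equation is
\[
\psi''+\Bigl(\frac{1-2\kappa}\tau+k\Bigr)\psi'-\Delta_{h_\tau}\psi+\frac{m^2+\tau v}{\tau^2}\,\psi=0 .
\]
Substitute
\[
\psi=\tau^{\kappa+\nu}e^{\tau b}\,w,\qquad b=-\frac{(\kappa+\nu)k+v}{2\alpha}\Big|_{\tau=0}.
\]
The power of $\tau$ removes the term in $w/\tau^2$, and the choice of $b$ removes the term in $w/\tau$. We obtain
\begin{equation}
w''+\frac{2\alpha}\tau w'+A_\tau w=rw'+Rw,\label{epd}
\end{equation}
or equivalently
\begin{equation}
(\tau^{2\alpha}w')'=\tau^{2\alpha}(rw'+Rw-A_\tau w).\label{int}
\end{equation}
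Here $A_\tau\geq1$ is the self-adjoint operator on $L^2(\Sigma,h_0)$ with quadratic form $\int(|dw|^2_{h_\tau}+|w|^2)\,d{\rm vol}_{h_0}$. The function $r$ and the first-order spatial operator $R$ are smooth up to $\tau=0$.

We call $\psi$ \emph{regular} if $w\in C^1([0,\tau_0],H^{-L})$ for some $L\geq0$, and we call $\varphi=w(0)$ its boundary value. Then $w'(0)=0$ by (\ref{int}). We need the exact Sobolev order of $\varphi$ for every $\nu$, including integer $2\nu$, so we give a direct proof. Related results are in \cite{Vasy}. The method of treating each frequency separately before and after horizon crossing is that of \cite{Cic,Li}.

\begin{lemma}\label{lem}
\begin{enumerate}
\item[(i)] Each $\varphi\in H^{-a}$ is the boundary value of a unique regular solution $P\varphi$, and $\|P\varphi\|_\cH\asymp\|\varphi\|_{H^{-a}}$.
\item[(ii)] If $\varphi$ is smooth, $P\varphi$ is smooth and vanishes at every point whose shadow misses $\supp\varphi$.
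\item[(iii)] If $\psi\in\cH$ and $\sigma(\psi,P\varphi)=0$ for all smooth $\varphi$, then $\psi\in PH^{-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} Let $\Lambda=A_0^{1/2}$ and $e_s=\|\Lambda^sw'\|^2+\langle\Lambda^sw,A_\tau\Lambda^sw\rangle$. Since $[A_\tau,\Lambda^s]$ has order $s+1$, equation (\ref{epd}) gives
\begin{equation}
\Bigl|\,e_s'+\frac{4\Re\alpha}\tau\|\Lambda^sw'\|^2\Bigr|\lesssim e_s\label{energy}
\end{equation}
uniformly in $\tau$. As $\Re\alpha>0$, it follows that $e_s'\lesssim e_s$.

For smooth $\varphi$, solve (\ref{epd}) on $[\epsilon,\tau_0]$ with data $(\varphi,0)$ at $\tau=\epsilon$, and extend the solution $w_\epsilon$ as a constant on $[0,\epsilon]$. Then $w_\epsilon$ and $w_\epsilon'$ are bounded in every $H^s$, uniformly in $\epsilon$. By (\ref{int}), $w_\epsilon'=O(\tau)$, and hence $w_\epsilon''=O(1)$. By the Rellich and Arzel\`a-Ascoli theorems, a subsequence converges in every $C^1([0,\tau_0],H^s)$. The limit is a regular solution, and finite propagation speed gives the support property in (ii).

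\emph{Step 2: one frequency band.} Let $\lambda\geq1$, and let $\mathsf A(\tau)$ be hermitian matrices with $\mathsf A\asymp\lambda^2$ and $\|\mathsf A'\|\lesssim\lambda^2$. Let $F$ be continuous and let $y\in C^1[0,\tau_0]$ solve
\begin{equation}
y''+\frac{2\alpha}\tau y'+\mathsf Ay=F,\qquad y'(0)=0.\label{ode}
\end{equation}
Set
\[
\rho=(1+\lambda\tau)^{a+1/2},\qquad n=\rho\,(\|y\|+\lambda^{-1}\|y'\|),\qquad I(\tau)=\lambda^{-1}\int_0^\tau\rho\,\|F\|.
\]
We claim that, uniformly in $\lambda$ and in the size of the matrices,
\begin{equation}
n(\tau)\lesssim n(0)+I(\tau),\qquad n(0)\lesssim n(\tau)+I(\tau).\label{band}
\end{equation}

Suppose first that $F=0$. The energy $\|y'\|^2+\langle y,\mathsf Ay\rangle$ has logarithmic derivative bounded above, so $n(\tau)\lesssim n(t)$ for $t\leq\tau\leq1/\lambda$. If $y'(0)=0$, integrating $(\tau^{2\alpha}y')'=-\tau^{2\alpha}\mathsf Ay$ gives $\|y'\|\lesssim\lambda^2\tau\|y(0)\|$. Hence there is a fixed $\delta\in(0,1]$ such that $\|y(\tau)\|\geq\frac12\|y(0)\|$ for $\tau\leq\delta/\lambda$.

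For $\tau\geq\delta/\lambda$, the function $x=\tau^\alpha y$ solves $x''+\mathsf Ax=\alpha(\alpha-1)\tau^{-2}x$. Its energy $\mathsf e=\|x'\|^2+\langle x,\mathsf Ax\rangle$ satisfies
\[
\mathsf e^{1/2}\asymp\lambda^{1/2-a}\,n,\qquad|\mathsf e'|\lesssim(1+\lambda^{-1}\tau^{-2})\,\mathsf e .
\]
The last coefficient has integral at most $\tau_0+1/\delta$ over this range, so all values of $n$ there are comparable.

Thus every homogeneous solution obeys $n(\tau)\lesssim n(t)$ for $t\leq\tau$, and those with $y'(0)=0$ obey $n(\tau)\asymp n(0)$. For general $F$, the first bound shows that the Duhamel integral from $0$ contributes at most a constant times $I(\tau)$ to $n(\tau)$. Subtracting it from $y$ leaves a homogeneous solution with the same data at $0$. This proves (\ref{band}).

\emph{Step 3: summation.} Take a dyadic partition $1=\sum_{j\geq0}\chi_j$, with $\chi_j=\chi(2^{-j}\Lambda)$ and $\chi\in C_0^\infty(\frac12,2)$. Let $\Pi_j$ be the spectral projection of $\Lambda$ on $[2^{j-1},2^{j+1}]$. For any regular solution, $w_j=\chi_jw$ solves (\ref{ode}) on the range of $\Pi_j$, with
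\[
\lambda=2^j,\qquad\mathsf A=\Pi_jA_\tau\Pi_j,\qquad F_j=\Pi_j[A_\tau,\chi_j]w+\chi_j(rw'+Rw).
\]
For every real $p$, the family $2^{jp}\chi_j$ is bounded in the pseudodifferential operators of order $p$ \cite[Ch.~XII]{Taylor}. Hence $2^{jp}[A_\tau,\chi_j]$ and $2^{jp}\chi_jR$ are bounded families of order $p+1$. Insert $w=\sum_lw_l$, and choose $p+1=M$ for $l\leq j$ and $p+1=-M$ for $l>j$. For every $M$ this gives
\[
2^{-j}\|F_j\|\lesssim\sum_l2^{-M|j-l|}\bigl(\|w_l\|+2^{-l}\|w_l'\|\bigr).
\]

For $\epsilon>0$ define
\[
\omega_j=2^{-aj}(1+\epsilon2^j)^{-L-1},\qquad\cN(\tau)^2=\sum_j\omega_j^2\,n_j(\tau)^2.
\]
The function $\cN$ is bounded because $w\in C^1([0,\tau_0],H^{-L})$. The ratio $\omega_j\rho_j/\omega_l\rho_l$ is at most $2^{M_0|j-l|}$, with $M_0$ independent of $\epsilon$ and $\tau$. Take $M=M_0+1$. Then (\ref{band}) and Young's inequality give
\[
\cN(\tau)\lesssim\cN(0)+\int_0^\tau\cN,\qquad\cN(0)\lesssim\cN(\tau)+\int_0^\tau\cN .
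\]
By Gronwall's lemma the first inequality yields $\cN\lesssim\cN(0)$. The second then yields $\cN(\tau_1)\asymp\cN(0)$ for a small $\tau_1$ independent of $\epsilon$. At $\tau_1$ we have $2^{-aj}\rho_j\asymp2^{j/2}$. Letting $\epsilon\to0$, we find
\begin{equation}
\|\psi\|_\cH\asymp\|w(0)\|_{H^{-a}},\label{two}
\end{equation}
where each side is finite if the other is. This proves uniqueness. It also extends $P$ from smooth functions to $H^{-a}$, and the limits are regular by (\ref{energy}) with $s=-a-1$. So (i) holds.

\emph{Step 4: proof of (iii).} In this step $O(\cdot)$ refers to some Sobolev norm, whose order may drop finitely many times. Integrating (\ref{energy}) from $\tau_0$ towards $0$ gives $(w,w')=O(\tau^{-\beta})$ with $\beta=2\Re\alpha$. By (\ref{int}), $\tau^{2\alpha}w'$ therefore has a limit $\ell$ at $\tau=0$. Letting $\tau\to0$ in (\ref{flux}), and using the bound $O(\tau)$ of Step 1 for the derivative of the smooth solution, gives $\sigma(\psi,P\varphi)=-\int\ell\varphi$. So $\ell=0$.

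Now (\ref{int}) can be integrated from $0$. It shows that $(w,w')=O(\tau^{-\beta})$ implies $w'=O(\tau^{1-\beta})$, so $\beta$ may be replaced by $\max(\beta-1,0)$. After finitely many steps $w'=O(\tau)$, and $\psi$ is regular. By (\ref{two}) its boundary value lies in $H^{-a}$.
\end{proof}

\section{The centre of a patch}\label{patches}

From now on $\nu$ is a root with $a\geq0$, so it is nonnegative or purely imaginary.

A \emph{patch} is a nonempty open set $\cO\subset\M$ that contains its own causal future. It is causally convex, hence globally hyperbolic. Future light cones and the flat and open charts of de Sitter space are examples. The shadow $U$ of $\cO$ is the union of the shadows of its points. It equals $I^+(\cO)\cap\Sigma$, and $I^+(\cO)$ is open in the extended spacetime. Therefore $U$ is open, and each compact subset of $U$ has a neighbourhood whose part with $\tau>0$ lies in $\cO$. Compact subsets of $\cO$ have compact shadows in $U$. Every nonempty open $U$ occurs, as the shadow of its past domain of dependence.

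Let $\W$ be a Hadamard two-point function on $\M$. We use only the property
\begin{equation}
\mu(f,f)\asymp\|Ef\|_\cH^2,\label{had}
\end{equation}
due to Verch \cite{Verch}.\footnote{The argument works in any dimension. Deform the background to an ultrastatic one with $Y=1$ in the past, and transport the ground state \cite{FNW}. This gives one Hadamard two-point function obeying (\ref{had}). Any other differs from it by a smooth bisolution \cite{Rad}, which preserves the upper bound because $\Sigma$ is compact. The lower bound follows from the upper one and (\ref{pos}), since $\sigma$ identifies $\cH$ with its dual.} We apply Section \ref{general} to the restriction of $\W$ to $\cO$. If $\cK$ is the closure of $E\cD(\cO,\mathbb C)$ in $\cH$, then (\ref{had}) identifies the complexification of $Z$ with
\begin{equation}
Z_{\mathbb C}=\{\psi\in\cK:\ \psi=0\text{ in }\cO\}.\label{zc}
\end{equation}

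For closed $F\subset\Sigma$, let $H^{-a}_F$ be the space of elements of $H^{-a}$ supported in $F$. Let $\widetilde H^{-a}(U)$ be the closure of $\cD(U)$ in $H^{-a}$. By the Hahn-Banach theorem, it is the annihilator of the functions in $H^a$ that vanish on $U$. We define the space of \emph{edge distributions}
\[
\cE_a(U)=\widetilde H^{-a}(U)\cap H^{-a}_{\partial U}.
\]
It is known in the theory of Sobolev spaces as the obstruction to the density of $\cD(U)$ in $H^a(U)$ \cite{CHM}. We say that $U$ has \emph{continuous boundary} if, locally in suitable charts, it is the region below the graph of a continuous function.

\begin{theorem}\label{t2}
For every patch and every Hadamard two-point function on $\M$, one has $Z_{\mathbb C}=P\cZ$, where $\cZ$ does not depend on the state and
\begin{equation}
\cE_a(U)\subset\cZ\subset H^{-a}_{\partial U}.\label{sandwich}
\end{equation}
All three spaces coincide if $U$ has continuous boundary or if $\Sigma\setminus U$ has measure zero. If $a<\frac12$ and $\nu\neq0$, then $\cZ=\cE_a(U)$ for every $U$.
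\end{theorem}

\begin{proof}
Independence of the state is clear from (\ref{zc}). By Lemma \ref{lem}(i), the formula $\int(T\psi)\varphi=\sigma(\psi,P\varphi)$ defines a bounded map $T:\cH\to H^a\subset L^2$. We use three consequences of Lemma \ref{lem}(ii).

(a) \emph{If $\varphi\in H^{-a}$ vanishes on $U$, then $P\varphi$ vanishes in $\cO$.} Given a compact subset of $\cO$, approximate $\varphi$ by smooth functions that vanish near its shadow.

(b) \emph{$P\widetilde H^{-a}(U)\subset\cK$.} For $\varphi\in\cD(U)$ and $\tau$ in a short interval close to $0$, the support of $P\varphi$ lies in a compact subset of $\cO$. Let $\theta(\tau)$ be a smooth step across that interval. Then $P\varphi=\pm Ef$ with $f=(\Box+Y)(\theta P\varphi)\in\cD(\cO,\mathbb C)$. Now take closures.

(c) \emph{If $\psi\in\cK$, then $T\psi=0$ almost everywhere outside $U$, and $\psi(\tau,\cdot)$ is supported within a distance $c\tau$ of $\overline U$.} Both conditions are closed, so we may take $\psi=Ef$ with $f\in\cD(\cO,\mathbb C)$. Then $\sigma(\psi,P\varphi)=\pm\int fP\varphi$ vanishes whenever $\supp\varphi$ misses the shadow of $\supp f$. Moreover each point of $\supp\psi$ is causally related to a point of $\cO$, so its shadow meets $U$.

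Statements (a) and (b) give $P\cE_a(U)\subset Z_{\mathbb C}$. Conversely, let $\psi\in Z_{\mathbb C}$. By (b), $T\psi$ vanishes on $U$. By (c), it vanishes almost everywhere else. Since $T\psi$ is a function, it is zero. Lemma \ref{lem}(iii) gives $\psi=P\varphi$ with $\varphi\in H^{-a}$. The boundary value $\varphi$ vanishes on $U$ because $\psi$ vanishes in $\cO$, and it is supported in $\overline U$ by (c). This proves (\ref{sandwich}).

If $U$ has continuous boundary, then $H^{-a}_{\overline U}=\widetilde H^{-a}(U)$, as one sees by localizing, translating into $U$ and mollifying \cite[Thm.~3.29]{McLean}. If $\Sigma\setminus U$ has measure zero, no nonzero function in $H^a$ vanishes on $U$, so $\widetilde H^{-a}(U)=H^{-a}$. In both cases $\cE_a(U)=H^{-a}_{\partial U}$.

Finally let $a<\frac12$ and $\nu\neq0$. Lemma \ref{lem} then also applies to the root $-\nu$, and gives a bounded map $P_-:H^a\to\cH$ with property (a). For smooth data, letting $\tau\to0$ in (\ref{flux}) gives
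\[
\sigma(P_-\eta,P\varphi)=2\nu\int\eta\,\varphi,
\]
and this extends by continuity. If $\eta\in H^a$ vanishes on $U$, then $P_-\eta$ vanishes in $\cO$ and is $\sigma$-orthogonal to $\cK$. Every $\varphi\in\cZ$ therefore annihilates $\eta$, so $\varphi\in\widetilde H^{-a}(U)$.
\end{proof}

For $\nu>0$, $T\psi$ is proportional to the coefficient of the leading power $\tau^{\kappa-\nu}$ in $\psi$. The central observable attached to $\varphi$ is thus the leading asymptotic coefficient of the field, smeared with a distribution on $\partial U$. Its conjugate momentum is not available inside the patch.

\subsection{When the centre is trivial}

We recall three facts about a closed set $F\subset\Sigma$.
\begin{itemize}
\item $H^{-a}_F=0$ if and only if $F$ has zero Bessel capacity of order $(a,2)$ \cite{HM}.
\item For $0<a<d/2$, this holds if the Hausdorff dimension of $F$ is below $d-2a$, and fails if it is above \cite{HM}.
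\item In the same range, it holds if $F$ has finite $(d-2a)$-dimensional Hausdorff measure \cite[Thm.~5.1.9]{AH}.
\end{itemize}

\begin{theorem}\label{t3}
Let $\mathcal R(\cO)$ be the von Neumann algebra of a patch with shadow $U$, in a quasi-free Hadamard state of $\M$.
\begin{enumerate}
\item[(i)] If $\nu^2<0$, then $\mathcal R(\cO)$ is a factor.
\item[(ii)] If $0<\nu<\frac12$, it is a factor if and only if $\cE_\nu(U)=0$.
\item[(iii)] If $0\leq\nu\leq\frac12$ and $\partial U$ has finite $(d-1)$-dimensional measure, it is a factor.
\item[(iv)] If $\nu>\frac12$, it is a factor if and only if $\Sigma\setminus U$ has zero capacity of order $(\nu,2)$. In that case the fields in $\cO$ generate the algebra of all of $\M$. If $\Sigma\setminus U$ has positive measure, $Z$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from the last statement of Theorem \ref{t2}, since $\cE_0(U)=L^2(U)\cap L^2(\partial U)=0$. In (iii) we have $\cZ\subset H^{-1/2}_{\partial U}=0$.

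For (iv), suppose first that $\Sigma\setminus U$ has measure zero. Then $\cZ=H^{-\nu}_{\Sigma\setminus U}$, which gives the criterion. If this space is zero, let $\psi\in\cH$ vanish in $\cO$. Then $T\psi$ vanishes on $U$, hence everywhere. So $\psi=P\varphi$ with $\varphi\in H^{-\nu}_{\Sigma\setminus U}=0$. The annihilator of $\cK$ is therefore trivial, and $\cK=\cH$.

Suppose now that $\Sigma\setminus U$ has positive measure, and hence positive capacity. Join a point of $U$ to a density point of $\Sigma\setminus U$ by an embedded arc. A tubular neighbourhood gives a chart $Q\times(-1,3)$, with $Q\subset\mathbb R^{d-1}$ a ball, $Q\times\{0\}\subset U$, and the density point at $(0,1)$. By Fubini's theorem, the segment $\{y\}\times[0,2]$ leaves $U$ for all $y$ in some compact set $Q_1\subset Q$ of positive measure. Its first exit time $t(y)$ is lower semicontinuous, and $(y,t(y))\in\partial U$. For $g\in L^\infty(Q_1)$ define
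\[
\varphi_g(\eta)=\int_{Q_1}g(y)\,\eta(y,t(y))\,dy .
\]
This is a measure on $\partial U$, and it is nonzero if $g\neq0$. Since $\nu>\frac12$, there are continuous embeddings
\[
H^\nu(\mathbb R^d)\subset L^2\bigl(\mathbb R^{d-1},H^\nu(\mathbb R)\bigr)\subset L^2\bigl(\mathbb R^{d-1},C_0(\mathbb R)\bigr).
\]
So $\varphi_g\in H^{-\nu}$, and its defining formula holds for all $\eta\in H^\nu$ if we use the representative that is continuous on almost every segment. If $\eta$ vanishes on $U$, this continuity gives $\eta(y,t(y))=0$ for almost every $y$. Thus $\varphi_g\in\cE_\nu(U)\subset\cZ$ for every $g$.
\end{proof}

By Theorem \ref{t1}, these are also criteria for the term $S$. Where the algebra is a factor, the matrices $B$ and $C$ suffice in every complete set of modes of the patch. Where it is not, no set of modes allows $S=0$ with bounded $B$ and $C$, or with $C=0$.

\section{Light cones}\label{cones}

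For a light cone the answer depends only on $\nu$, even when the cone has caustics.

\begin{corollary}\label{cor}
Let $p\in\M$ be an event whose shadow is not all of $\Sigma$. In every quasi-free Hadamard state, $\mathcal R(I^+(p))$ is a factor if and only if $\Re\nu\leq\frac12$.
\end{corollary}

\begin{proof}
The shadow of $p$ is closed and contains $U$, so $\Sigma\setminus U$ has positive measure. This settles the case $\nu>\frac12$. Every point of $\partial U$ lies in $J^+(p)\setminus I^+(p)$, hence on a null geodesic from $p$. Each such geodesic meets $\Sigma$ once, transversally. So $\partial U$ is contained in a smooth image of the sphere $\mathbb S^{d-1}$ of null directions, and has finite $(d-1)$-dimensional measure. Now apply Theorem \ref{t3}(i) and (iii).
\end{proof}

\emph{Asymptotically de Sitter spacetimes.} Here $\gamma=1$ and $\nu^2=d^2/4-m^2$. The cone has classical modes exactly when
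\begin{equation}
m^2<\frac{d^2-1}4 .\label{threshold}
\end{equation}
For $d=3$ this is the condition $m^2<2$ of \cite{STY,MS08}. It is therefore independent of the symmetry of the background and of the choice of the Euclidean vacuum. The flat chart of de Sitter space behaves differently. Its shadow omits a single point, and a delta function lies in $H^{-a}$ only for $a>d/2$. That chart has a centre exactly when $m^2<0$.

\emph{The big bang.} With time reversed, the results apply to past light cones. Take $d=3$, a massless minimally coupled field, and the scale factor $\tau^{2/(1+3\zeta)}$ of a fluid with pressure-to-density ratio $\zeta\in(-\frac13,1]$. The metrics $h_\tau$ remain arbitrary. Then
\[
\gamma=-\frac2{1+3\zeta},\qquad\nu=\frac{3(1-\zeta)}{2(1+3\zeta)} .
\]
The past cone of an event with a particle horizon gives a factor if and only if $\zeta\geq\frac13$. For dust it has a centre, carried by the boundary of the visible part of the singularity. For dust and radiation a constant mass can be absorbed in $v$, and does not change the conclusion.

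\emph{Ordinary diamonds.} A regular Cauchy surface in Gaussian coordinates corresponds to $\gamma=m=0$, so $\nu=\frac12$ for every smooth $Y$. Theorem \ref{t3}(iii) shows that a diamond whose base has a boundary of finite area gives a factor, in agreement with \cite{Verch}. Some such hypothesis is necessary. By Theorem \ref{t2}, a base with a continuous boundary of Hausdorff dimension greater than $d-1$ gives a centre.

\section{Open de Sitter space}\label{open}

The open chart of de Sitter space is a cone $I^+(p)$ whose shadow is a round ball. It is preserved by $G=SO_0(1,d)$. If $\Re\nu\leq\frac12$, Corollary \ref{cor} shows that no term $S$ is ever needed.

Let $\nu>\frac12$, and let $\varrho$ be the signed distance from $\partial U=\mathbb S^{d-1}$. Theorem \ref{t2} and the structure of distributions on a smooth hypersurface \cite[Lemma~3.39]{McLean} give
\begin{equation}
\cZ=\Bigl\{\sum_{0\leq j<\nu-1/2}\varphi_j\,\delta^{(j)}(\varrho):\ \varphi_j\in H^{-\nu_j}(\mathbb S^{d-1})\Bigr\},\qquad\nu_j=\nu-j-\tfrac12.\label{layers}
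\end{equation}
There are $\lceil\nu-\frac12\rceil$ families of classical modes. The same count holds for any patch with a nonempty smooth edge in any of the spacetimes (\ref{metric}).

It remains to compare $S_\W$ with the term required by the modes of \cite{MS08}. We call a complete set of modes \emph{separated} if $\ell^2$ can be identified with $L^2(\mathbb H^d)$ so that $K$ intertwines the actions of $G$. This is what separation of variables with the square-integrable harmonics of hyperbolic space provides.

\begin{proposition}
For a $G$-invariant Hadamard two-point function of de Sitter space and any separated set of modes of the open chart, $S_{\min}=S_\W$.
\end{proposition}

\begin{proof}
We must show that $N=Z$ in (\ref{smin}), and we may assume $\nu>\frac12$. The group acts orthogonally on $H_\W$ and preserves $N$ and $Z$. The closed operator $X$ is an intertwiner with dense range in $N^\perp$. Its polar decomposition therefore embeds $N^\perp$, and with it $Z\ominus N$, isometrically and equivariantly in $L^2(\mathbb H^d)$. Normalize the Casimir operator $\mathcal C$ to act there as $-\Delta_{\mathbb H^d}$. Then $\mathcal C\geq(d-1)^2/4$ on the smooth vectors of $Z\ominus N$.

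An element $\mathsf g\in G$ acts conformally on $\Sigma$, with a stretching factor $\Omega$. To leading order it multiplies both $\tau$ and $\varrho$ by $\Omega$. It therefore acts on boundary values by $\varphi\mapsto\Omega^{d/2+\nu}\,\varphi\circ\mathsf g$. In (\ref{layers}) this action is triangular, with diagonal terms
\[
\varphi_j\mapsto\Omega^{(d-1)/2+\nu_j}\,\varphi_j\circ\mathsf g .
\]
On densities of conformal weight $s$ on $\mathbb S^{d-1}$, the operator $\mathcal C$ equals $s(d-1-s)$. Hence
\[
\prod_j\Bigl(\mathcal C-\frac{(d-1)^2}4+\nu_j^2\Bigr)
\]
annihilates the smooth vectors of $Z$. Each factor is injective on the smooth vectors of $Z\ominus N$, because $\nu_j>0$. Smooth vectors are dense, so $Z\ominus N=0$.
\end{proof}

For $d=3$ and $0<m^2<2$ there is one family, with Casimir eigenvalue $1-\nu_0^2$ and $\nu_0=\sqrt{9/4-m^2}-\frac12$. These are the supercurvature modes of \cite{STY}. The least term $S$ needed to reconstruct the Euclidean vacuum from separated modes is thus exactly the covariance of the centre.

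\section{Summary and concluding remarks}\label{summary}

The extended canonical formalism reaches every quasi-free representation defined by a two-point function, starting from any complete set of modes. The matrices $B$ and $C$ must be read as a closed form subject to (\ref{adm}). The remainder $S$ is then a positive classical covariance, and removing it leaves a quantum state. Its maximum over all sets of modes is the covariance of the centre.

For Hadamard states on the spacetimes (\ref{metric}), the centre of a patch is carried by the edge of its shadow. Its presence is decided by the exponent $\nu$ and the size of that edge. The threshold $m^2=2$ of open de Sitter space is the threshold $\nu=\frac12$ above which functions in $H^\nu$ have a trace on a hypersurface. This explains why it survives inhomogeneous deformations of the geometry and changes of state.

We have treated only scalar fields and compact Cauchy surfaces. Within that setting the criterion for a factor is complete for all patches when $\nu\neq0,\frac12$. At these two values it is complete for light cones, for edges that are continuous or of finite area, and for shadows of full measure. For the remaining irregular edges, with $\nu=0$ or $\nu\geq\frac12$, we know the space $\cZ$ only up to the inclusions (\ref{sandwich}). We do not know whether the first of them is always an equality.

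\begin{thebibliography}{99}
\bibitem{MS08} U.~Moschella and R.~Schaeffer, \emph{A note on canonical quantization of fields on a manifold}, arXiv:0802.2447.
\bibitem{MS09} U.~Moschella and R.~Schaeffer, \emph{Quantum fields on curved spacetimes and a new look at the Unruh effect}, arXiv:0904.3751.
\bibitem{STY} M.~Sasaki, T.~Tanaka and K.~Yamamoto, Phys. Rev. D {\bf 51} (1995) 2979.
\bibitem{MS98} U.~Moschella and R.~Schaeffer, Phys. Rev. D {\bf 57} (1998) 2147.
\bibitem{Araki} H.~Araki, J. Math. Phys. {\bf 4} (1963) 1343.
\bibitem{MV} J.~Manuceau and A.~Verbeure, Commun. Math. Phys. {\bf 9} (1968) 293.
\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Phys. Rep. {\bf 207} (1991) 49.
\bibitem{Simon} B.~Simon, J. Funct. Anal. {\bf 28} (1978) 377.
\bibitem{Chm} P.~Chmielowski, Class. Quantum Grav. {\bf 11} (1994) 41.
\bibitem{Verch} R.~Verch, Rev. Math. Phys. {\bf 9} (1997) 635, arXiv:funct-an/9609004.
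\bibitem{GMST} J.~Garriga, X.~Montes, M.~Sasaki and T.~Tanaka, \emph{Spectrum of cosmological perturbations in the one-bubble open universe}, arXiv:astro-ph/9811257.
\bibitem{SV} B.~Speh and T.~N.~Venkataramana, Forum Math. {\bf 23} (2011) 1159.
\bibitem{MO} J.~M\"ollers and Y.~Oshima, arXiv:1209.2312.
\bibitem{Vasy} A.~Vasy, Adv. Math. {\bf 223} (2010) 49, arXiv:0706.3669.
\bibitem{VW} A.~Vasy and M.~Wrochna, \emph{Quantum fields from global propagators on asymptotically Minkowski and extended de Sitter spacetimes}, arXiv:1512.08052.
\bibitem{Cic} S.~Cicortas, \emph{Scattering for the wave equation on de Sitter space in all even spatial dimensions}, arXiv:2309.07342; \emph{Systems of wave equations on asymptotically de Sitter vacuum spacetimes in all even spatial dimensions}, preprint (2024).
\bibitem{Li} W.~Li, \emph{Scattering towards the singularity for the wave equation and the linearized Einstein-scalar field system in Kasner spacetimes}, arXiv:2401.08437.
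\bibitem{Taylor} M.~E.~Taylor, \emph{Pseudodifferential Operators}, Princeton University Press (1981).
\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Ann. Phys. {\bf 136} (1981) 243.
\bibitem{Rad} M.~J.~Radzikowski, Commun. Math. Phys. {\bf 179} (1996) 529.
\bibitem{CHM} S.~N.~Chandler-Wilde, D.~P.~Hewett and A.~Moiola, Integr. Equ. Oper. Theory {\bf 87} (2017) 179.
\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press (2000).
\bibitem{HM} D.~P.~Hewett and A.~Moiola, \emph{On the maximal Sobolev regularity of distributions supported by subsets of Euclidean space}, arXiv:1507.02698.
\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg, \emph{Function Spaces and Potential Theory}, Springer (1996).
\end{thebibliography}

\end{document}
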